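\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\vb}{\overline{v}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\amin}{a_{\mathrm{min}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{inftheorem}[theorem]{Informal Theorem}
\numberwithin{equation}{section}

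\title[Flocking and blow-up in a reduced SPDE model]{On flocking and blow-up in a reduced SPDE model for stochastic Cucker--Smale dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cucker--Smale particles on a circle, driven by an environmental noise, align almost surely. Arora, Cornalba and Djurdjevac showed that a reduced SPDE model for these particles flocks with high probability when the kernel is nearly constant and the noise is weak, and suggested that the differences from the particle theory are technical. We first prove that near-aligned data flock with high probability for every positive continuous kernel and every noise intensity, with mean-square decay in the whole range known for the particles. We then show that the exceptional event cannot be removed. For the kernel $\lambda(1+|x|^2)^{-r}$ with $0<r<1$ and any noise intensity $\sigma\neq0$, there are smooth data arbitrarily close to a flock whose solutions blow up with positive probability. For these data the logarithm of the probability of not flocking has the exact order $-\sigma^{-2}$ as $\sigma\to0$.
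\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether a reduced continuum description of a flocking particle system inherits its unconditional alignment. The particles move on $\TT=\RR/L\mathbb{Z}$ according to
\begin{equation}\label{PS}\tag{PS}
\dd x_i=v_i\dd t,\qquad \dd v_i=N^{-1}\sum_{k=1}^N a(x_i-x_k)(v_k-v_i)\dd t+\sigma(v_i-\vb)\dd B_t.
\end{equation}
Here $B$ is a single Brownian motion and $\vb$ is the conserved mean velocity. The standard kernel is
\begin{equation}\label{kernel}
a(x)=\lambda(1+|x|^2)^{-r},\qquad |x|\le L/2,\qquad \lambda,r>0.
\end{equation}
For all initial data, the velocities converge to $\vb$ almost surely. They also converge in mean square if $\sigma^2<2\amin$, where $\amin=\min_\TT a$; see \cite{CDP18}.

The reduced model of \cite{ZCDD,ACD} retains only a mass density $\rho$ and a momentum density $j$:
\begin{equation}\label{SPDE}\tag{red-SPDE}
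\begin{cases}
\dd\rho=-\partial_xj\dd t,\\
\dd j=[\rho(a*j)-j(a*\rho)-\vb^2\partial_x\rho]\dd t+\sigma(j-\vb\rho)\dd B_t.
\end{cases}
\end{equation}
Flocking now means that the misalignment $w:=j-\vb\rho$ tends to zero in $L^2$.

Arora, Cornalba and Djurdjevac \cite[Theorem 2.17]{ACD} prove flocking with probability at least $1-\exp(-c/\sigma^2)$. They require $a$ to be close to a constant $C_a$, and $\sigma^2$ to be below a fraction of $C_a$. After their Remark 2.16 they point out two differences from the particle theory: the noise restriction is not $\sigma^2<2\amin$, and flocking is not unconditional. They expect both to be artefacts of the proof. We show that the first is and the second is not.

\subsection{Overarching strategy and main results}

To prove flocking, we linearise about a flock instead of expanding about a constant kernel. The linearised operator generates a Markov semigroup, so it contracts mean-zero functions in $L^1$. A supermartingale then bounds the probability of leaving a neighbourhood of the flock.

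The proof of blow-up has three steps.
\begin{enumerate}[label=\emph{Step \arabic*:},leftmargin=*]
\item \emph{Amplification.} With positive probability the noise multiplies $w$ by a large factor almost at once, and then stays quiet.
\item \emph{A virial identity.} A moment $m$ of $\rho$ grows at a rate given by a quadratic form $Q$, which is positive definite for the kernel \eqref{kernel}. An inequality $Q\gtrsim m^2$ would give Riccati blow-up.
\item \emph{Control of high frequencies.} The kernel is analytic, so $Q$ hardly sees high frequencies, and we only obtain this inequality with a loss. A bootstrap shows that the relevant frequencies grow like a power of $\log m$. This makes both the loss and the effect of the noise harmless.
\end{enumerate}

\begin{inftheorem}[Flocking for all kernels and noise intensities]
Let $a>0$ be continuous and even, and let $\rho_0\ge0$. For every $\sigma\ne0$, flocking holds outside an event of probability at most
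\[
\big(C(1+\sigma^2)\|w_0\|\big)^{1+2\kappa/\sigma^2},
\]
with the mean-square bound $Ce^{(\sigma^2-2\kappa)t}\|w_0\|^2$. Any $\kappa>0$ below the decay rate of the linearised equation is allowed. For \eqref{kernel} this includes $\kappa=\amin$. See Theorem \ref{thm:flock}.
\end{inftheorem}

\begin{inftheorem}[Unconditional flocking is false]
Let $a$ be given by \eqref{kernel} with $0<r<1$, and let $\sigma\neq0$. Every expanding configuration supported in an arc shorter than $L/2$ blows up with positive probability, however small its misalignment. For $|\sigma|\le1$ this probability is at least $\exp(-C/\sigma^2)$. See Theorem \ref{thm:blow}.
\end{inftheorem}

The range $0<r<1$ contains the classical range $r\le1/2$, and in particular the default value $r=1/2$ in the simulations of \cite{ZCDD,ACD}. For $r\ge1$ we prove less, namely blow-up without noise and failure of the unconditional mean-square estimate with noise (Proposition \ref{prop:allr}).

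\subsection{Literature review}

The deterministic particle model is due to Cucker and Smale \cite{CS07}. The environmental noise was introduced in \cite{AH10}, and kinetic equations with this noise are studied in \cite{ChS,HJR}. The reduced model was derived in \cite{ZCDD}, where deterministic flocking is proved for nearly constant kernels. To our knowledge, \cite{ZCDD,ACD} contain the only earlier flocking theorems for \eqref{SPDE}, and no blow-up result was known. For the Euler alignment system, which is a different closure, smooth solutions are known to break down \cite{CCTT,CT26}. There the density is nonnegative and the velocity stays bounded, whereas \eqref{SPDE} does not preserve the sign of $\rho$.

Several of our tools are classical. The $L^1$ contraction uses Dobrushin's ergodicity coefficient, which Motsch and Tadmor \cite{MT14} apply to alignment models. Virial proofs of blow-up are familiar from the work of Glassey \cite{Gla77}. Letting the noise steer arbitrary data into a blow-up region is the strategy of de Bouard and Debussche \cite{dBD05} for the Schr\"odinger equation. Time-dependent exponential Fourier weights are standard for weakly hyperbolic equations \cite{CJS83}.

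\subsection{Notation}

We write $\|\cdot\|$ for the $L^2$ norm and $\hat f(\zeta)=\int_\RR f(y)e^{-i\zeta y}\dd y$. The symbol $\lesssim$ hides a constant, and $[f]_{C^{1/3}}$ is the H\"older seminorm. We set
\[
\cN(\rho,w):=\rho(a*w)-w(a*\rho),\qquad \cE_t:=\exp(\sigma B_t-\sigma^2t/2).
\]

\section{The reduced SPDE model for common noise}

\subsection{Setting and change of variables}

The following is in force throughout.

\begin{assumption}\label{ass}
The kernel $a$ is even, continuous and nonnegative, and $\vb\ne0$. The data $\rho_0,j_0\in H^1(\TT)$ are deterministic, with $\rho_0\ge0$, $\int\rho_0=1$ and $\int j_0=\vb$.
\end{assumption}

By \cite[Theorem 2.10 and Proposition 2.5]{ACD}, there is a unique continuous $H^1\times H^1$-valued strong solution on a maximal interval $[0,T^*)$. It satisfies $\int\rho=1$ and $\int w=0$. If $T^*<\infty$, its $L^2\times L^2$ norm is unbounded on $[0,T^*)$, and we say that it \emph{blows up}. These facts are stated there for \eqref{kernel}, but their proofs use only symmetry and Young's convolution inequality.

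In the moving coordinate $y=x-\vb t$ the system becomes
\begin{equation}\label{moving}
\partial_t\rho=-\partial_yw,\qquad \dd w=[2\vb\,\partial_yw+\cN(\rho,w)]\dd t+\sigma w\dd B_t.
\end{equation}
Let $Z$ be a positive constant multiple of $\cE$, and put $u=w/Z$. It\^o's formula gives the pathwise equations
\begin{equation}\label{pathwise}
\partial_t\rho=-Z\,\partial_yu,\qquad \partial_tu=2\vb\,\partial_yu+\cN(\rho,u).
\end{equation}
Unless stated otherwise, the proofs use the moving coordinate.

\subsection{SPDE flocking results}

\begin{definition}
Let $\cL u=2\vb\,\partial_yu+\cN(\rho_0,u)$, acting on mean-zero functions in $L^2(\TT)$. The \emph{linearised decay rate} is
\[
\kappa_*:=\sup\Big\{\mu\in\RR:\ \sup_{t\ge0}e^{\mu t}\|e^{t\cL}\|_{\mathrm{op}}<\infty\Big\}.
\]
\end{definition}

\begin{lemma}\label{lem:dob}
We have
\[
\kappa_*\ \ge\ \kappa_D:=\min_{x,x'\in\TT}\int_\TT\min\{a(z-x),a(z-x')\}\rho_0(z)\dd z\ \ge\ \amin.
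\]
For the kernel \eqref{kernel}, $\kappa_D>\amin$.
\end{lemma}

\begin{theorem}\label{thm:flock}
Let $0<\kappa<\kappa_*$. There is a constant $C=C(a,\rho_0,\vb,\kappa)$ with the following property. For every $\sigma\neq0$ and every $w_0=j_0-\vb\rho_0$ there is a stopping time $\tau$ with
\begin{equation}\label{tail}
\PP(\tau<\infty)\le\big(C(1+\sigma^2)\|w_0\|\big)^{1+2\kappa/\sigma^2}
\end{equation}
for which we have:
\begin{enumerate}[label=(\alph*)]
\item almost sure flocking on $\{\tau=\infty\}$. On this event the solution is global, $\rho$ converges in $L^2$ in the moving coordinate, and
\[
\|w(t)\|\le C\|w_0\|\exp\big(\sigma B_t-(\kappa+\sigma^2/2)t\big),\qquad t\ge0;
\]
\item the mean-square bound $\EE\big[\mathbf 1_{\{\tau=\infty\}}\|w(t)\|^2\big]\le C^2e^{(\sigma^2-2\kappa)t}\|w_0\|^2$ for $t\geq0$.
\end{enumerate}
\end{theorem}

Both statements are proved in Appendix \ref{app:flock}. For \eqref{kernel} we may take $\kappa=\amin$, and then (b) gives decay under the particle condition $\sigma^2<2\amin$.

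\begin{remark}
Write $a=C_a+\theta g$ with $\|g\|=1$. The hypotheses of \cite[Theorem 2.17]{ACD} force $\theta\|\rho_0\|\le C_a/20$ and $\sigma^2\le C_a$. An $L^2$ estimate then gives $\|e^{t\cL}\|_{\mathrm{op}}\le e^{-9C_at/10}$. With $\kappa=C_a/2$, the explicit bound \eqref{explicit} replaces the base in \eqref{tail} by an absolute constant times $\theta\|w_0\|/(C_a|\vb|)$. Up to numerical constants, this recovers that theorem.
\end{remark}

\subsection{Blow-up results}

\begin{theorem}\label{thm:blow}
Let $a$ be given by \eqref{kernel} with $0<r<1$. Suppose that $\rho_0$ and $w_0$ are supported in $[-\ell_0,\ell_0]$, where $\ell_0<L/4$, and that
\begin{equation}\label{expanding}
n_0:=\int_{-\ell_0}^{\ell_0}x\,w_0(x)\dd x>0.
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item For every $T>0$ and every $\sigma\ne0$ we have $\PP(T^*\le T)>0$. Moreover, with $C$ independent of $\sigma$,
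\[
\PP(T^*\le T)\ge\exp(-C/\sigma^2),\qquad 0<|\sigma|\le1.
\]
\item Fix $\sigma\in\RR$, and let $T_R^*$ be the lifespan for the data $(\rho_0,\vb\rho_0+Rw_0)$. Then $\PP(T_R^*\le R^{-1/3})\to1$ as $R\to\infty$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:blow}. Condition \eqref{expanding} says that the spatial variance of $\rho$ initially increases. It holds for $w_0=\varepsilon x\rho_0$ with $\rho_0$ even and any $\varepsilon>0$. Combining the two theorems gives matching bounds.

\begin{corollary}
In the setting of Theorem \ref{thm:blow}, let $\|w_0\|$ be small enough, depending on $a,\rho_0,\vb$. Then there are $c,C>0$ such that, for $0<|\sigma|\le1$,
\[
e^{-C/\sigma^2}\le\PP(T^*<\infty)\le1-\PP\big(T^*=\infty\text{ and }\|w(t)\|\to0\big)\le e^{-c/\sigma^2}.
\]
\end{corollary}

\begin{remark}
The kernel \eqref{kernel} tends uniformly to $\lambda$ as $r\to0$. Hence any datum in Theorem \ref{thm:blow} with $\vb>0$ satisfies the hypotheses of \cite[Theorem 2.17]{ACD} when $r$ and $\sigma$ are small. Even under those hypotheses, the exceptional event is necessary and the power $\sigma^{-2}$ is optimal.
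\end{remark}

Our last result holds for every exponent $r$, and is proved in Appendix \ref{app:allr}.

\begin{proposition}\label{prop:allr}
Let $a$ be given by \eqref{kernel} with any $r>0$, and let $T>0$. There are smooth data satisfying Assumption \ref{ass} such that, for every $\sigma\in\RR$,
\[
\PP(T^*\le T)>0\qquad\text{or}\qquad\int_0^T\EE\|w(t)\|^2\dd t=\infty.
\]
In particular, the solution with $\sigma=0$ blows up by time $T$.
\end{proposition}

\section{Conclusion and future work}

Near a flock, \eqref{SPDE} reproduces the decay rates of the particle system with high probability, and neither a flat kernel nor a weak noise is needed. However, a rare excursion of the noise can carry the solution far from alignment, where the closure breaks down.

We have not decided whether blow-up has positive probability when $r\ge1$ and $\sigma\neq0$. Our proof needs the exponent $\alpha$ in \eqref{alpha} to be less than one. We also leave open blow-up from densities of full support, and we do not treat independent noises or higher dimensions.

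\appendix

\section{SPDE flocking for a general kernel}\label{app:flock}

\begin{proof}[Proof of Lemma \ref{lem:dob}]
Let $u=e^{t\cL}u_0$, where $u_0\in H^1$ has mean zero. Its positive and negative parts $u_\pm$ both have mass $m=\|u\|_{L^1}/2$. If $m>0$, then
\[
\min\{a*u_+,a*u_-\}(z)\ge m^{-1}\iint\min\{a(z-x),a(z-x')\}u_+(x)u_-(x')\dd x\dd x'.
\]
Multiply the equation by $\operatorname{sgn}u$ and use the symmetry of $a$. For almost every $t$,
\[
\frac{\dd}{\dd t}\|u\|_{L^1}\le\int\rho_0\big(|a*u|-a*|u|\big)=-2\int\rho_0\min\{a*u_+,a*u_-\}\le-\kappa_D\|u\|_{L^1}.
\]
Taking $x=x'$ in the definition of $\kappa_D$ shows that $a*\rho_0\ge\kappa_D$. Hence
\[
\frac{\dd}{\dd t}\|u\|\le-\kappa_D\|u\|+\|\rho_0\|\,\|a\|_{L^\infty}\|u\|_{L^1}.
\]
It follows that $\|u(t)\|\lesssim(1+t)e^{-\kappa_Dt}\|u_0\|$, and by density $\kappa_*\ge\kappa_D$.

Clearly $\kappa_D\ge\amin$. The kernel \eqref{kernel} equals $\amin$ at only one point, so the integral defining $\kappa_D$ exceeds $\amin$ for every $(x,x')$. It is continuous on $\TT^2$, which gives the strict inequality.
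\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flock}]
We may assume $w_0\ne0$. Choose $\mu>\kappa$ and $M\ge1$ with $\|e^{t\cL}\|_{\mathrm{op}}\le Me^{-\mu t}$, and set $\gamma=(\mu-\kappa)/2$. Write $a=C_a+\theta g$ in any way with $C_a\ge0$, $\theta>0$ and $\|g\|=1$. Define
\[
\delta=\frac{\gamma}{2M\theta},\qquad\tau=\inf\{t<T^*:\|\rho(t)-\rho_0\|\ge\delta\},\qquad\inf\emptyset=\infty.
\]

\emph{Step 1: decay up to $\tau$.} Both $\rho-\rho_0$ and $u=w/\cE$ have mean zero. Therefore $C_a$ does not contribute to $\cN(\rho-\rho_0,u)$, and $\|\cN(\rho-\rho_0,u)\|\le2\theta\delta\|u\|$ before $\tau\wedge T^*$. Duhamel's formula for \eqref{pathwise} gives
\[
e^{\mu t}\|u(t)\|\le M\|w_0\|+\gamma\int_0^te^{\mu s}\|u(s)\|\dd s.
\]
By Gr\"onwall's inequality,
\[
\|w(t)\|\le Y_t:=M\|w_0\|\,\cE_te^{-(\kappa+\gamma)t},\qquad t<\tau\wedge T^*.
\]
On $\{\tau=\infty\}$ the blow-up criterion now yields $T^*=\infty$. The bounds in (a) and (b) follow, since $\EE\,\cE_t^2=e^{\sigma^2t}$.

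\emph{Step 2: removing the derivative.} By \eqref{moving}, the function $D=2\vb(\rho-\rho_0)+w$ satisfies
\[
\dd D=\cN(\rho,w)\dd t+\sigma w\dd B_t,\qquad D(0)=w_0.
\]
Up to $\tau$ we have $\|\cN(\rho,w)\|\le bY$, where $b=C_a+2\theta\|\rho_0\|+\gamma$. Almost surely $\int_0^\infty(Y+Y^2)\dd t<\infty$. Thus $D$, and with it $\rho$, converges in $L^2$ on $\{\tau=\infty\}$.

\emph{Step 3: a supermartingale.} Set
\[
p=1+\frac{2\kappa}{\sigma^2},\qquad\Lambda=1+\frac{b+\sigma^2+8\kappa}{\gamma},\qquad U=(\|D\|^2+Y^2)^{1/2}+\Lambda Y.
\]
Apply It\^o's formula up to $\tau$. The square root has drift at most $(b+\sigma^2)Y$, and its diffusion coefficient has modulus at most $2|\sigma|Y$. Also $\dd Y=-(\kappa+\gamma)Y\dd t+\sigma Y\dd B_t$ and $U\ge\Lambda Y$. Since $(p-1)\sigma^2/2=\kappa$, the drift of $U^p$ is at most
\[
pU^{p-1}Y\Big[b+\sigma^2-\Lambda(\kappa+\gamma)+\kappa\frac{(\Lambda+2)^2}{\Lambda}\Big]\le pU^{p-1}Y\,[b+\sigma^2+8\kappa-\Lambda\gamma]\le0.
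\]
So $U^p_{t\wedge\tau}$ is a nonnegative supermartingale. We have $U_0\le(\Lambda+2)M\|w_0\|$, while on $\{\tau<\infty\}$ we have $U_\tau\ge\|D(\tau)\|+\|w(\tau)\|\ge2|\vb|\delta$. The maximal inequality gives
\begin{equation}\label{explicit}
\PP(\tau<\infty)\le\left(\frac{(\Lambda+2)M^2\theta\|w_0\|}{\gamma|\vb|}\right)^p,
\end{equation}
which implies \eqref{tail}.
\end{proof}

\section{Blow-up in the case $0<r<1$}\label{app:blow}

\subsection{Reduction to a pathwise statement}

\begin{lemma}\label{lem:speed}
Suppose that the data vanish outside a closed set $S$. Then for $t<T^*$ the solution of \eqref{moving} vanishes at distance greater than $2|\vb|t$ from $S$.
\end{lemma}

\begin{proof}
In the original coordinate, let $\chi=(\operatorname{dist}(x,S)-|\vb|t)_+$ and $E=\int\chi(\vb^2\rho^2+j^2)$. The time derivative of $\chi$ and the transport terms contribute
\[
\int\partial_t\chi\,(\vb^2\rho^2+j^2)+2\vb^2\int\partial_x\chi\,\rho j\le0
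\]
to the drift of $E$. Stop when $\|\rho\|+\|j\|$ reaches $k$. Until then $a*\rho$ and $a*j$ are bounded, so the remaining drift is at most $C_kE$. Since $E(0)=0$, taking expectations and applying Gr\"onwall's inequality gives $E=0$ up to this time. Let $k\to\infty$ and pass to the moving coordinate.
\end{proof}

Fix $\ell\in(\ell_0,L/4)$ and put $I=[-\ell,\ell]$. For a short deterministic time the solution is supported in $I$, and $\cN$ only involves $a$ on $[-2\ell,2\ell]$. We may therefore regard \eqref{pathwise} as an equation on $\RR$, with $a(z)=\lambda(1+z^2)^{-r}$ for all $z\in\RR$. In the rest of this appendix, constants may depend on $\lambda,r,\ell,\vb,\rho_0,w_0$, but not on $R$ or $Z$.

\begin{proposition}\label{prop:path}
Let $R$ be large enough, and set $t_0=1/R$ and $T_R=R^{-1/3}$. Let $Z\colon[0,T_R]\to(0,2]$ be continuous, and suppose that
\begin{equation}\label{Zhyp}
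Z(t)\ge\tfrac12,\qquad|Z(t)-Z(s)|\le|t-s|^{1/3},\qquad s,t\in[t_0,T_R].
\end{equation}
Then \eqref{pathwise} has no solution in $C([0,T_R];H^1\times H^1)$ that is supported in $I$ and has initial value $(\rho_0,Rw_0)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
Take $R$ so large that Proposition \ref{prop:path} applies and $\ell_0+2|\vb|T_R\le\ell$. For (b), use $Z=\cE$. Almost surely $[\cE]_{C^{1/3}[0,T_R]}\to0$ as $R\to\infty$, so the hypotheses on $Z$ hold with probability tending to one.

For (a), fix such an $R$ with $T_R\le\min\{T,1\}$. Use $Z=\cE/R$, so that $u(0)=Rw_0$. Let $\varphi(t)=\min\{Rt,1\}\log R$, and consider the event
\[
\Omega_0=\big\{[\log\cE-\varphi]_{C^{1/3}[0,1]}\le\tfrac12\big\}.
\]
On $\Omega_0$ we have $Z\le e^{1/2}$, and \eqref{Zhyp} holds. Hence $T^*\le T_R$ on $\Omega_0$.

Now $\log\cE-\varphi=\sigma(B-k)$, where $k(t)=\varphi(t)/\sigma+\sigma t/2$. The Cameron--Martin formula, Jensen's inequality and the symmetry of $B$ give
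\[
\PP(\Omega_0)\ge\exp\Big(-\frac12\int_0^1\dot k^2\dd t\Big)\,\PP\Big([B]_{C^{1/3}[0,1]}\le\frac1{2|\sigma|}\Big).
\]
Centred balls in $C^{1/3}$ have positive Wiener measure. The last factor is therefore positive, and it is bounded below for $|\sigma|\le1$. In that range $\int_0^1\dot k^2\dd t\le C(R)\sigma^{-2}$.
\end{proof}

It remains to prove Proposition \ref{prop:path}.

\subsection{The virial identity}

Define $b(z)=za(z)$, $h=b'$, and
\begin{equation}\label{defQ}
Q(f,g)=\iint h(y-y')f(y)g(y')\dd y\dd y',\qquad\psi_0(y')=\int b(y-y')\rho_0(y)\dd y.
\end{equation}
We abbreviate $Q(f)=Q(f,f)$. Suppose that $\rho=\rho_0+\partial_y\eta$, with $\eta$ and $u$ supported in $I$. Symmetry of $a$ and an integration by parts give
\begin{equation}\label{virial0}
\int y\,\cN(\rho,u)\dd y=\iint b(y-y')\rho(y)u(y')\dd y\dd y'=-Q(\eta,u)+\int u\psi_0.
\end{equation}
For a solution as in Proposition \ref{prop:path}, set
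\[
\eta(t)=-\int_0^tZu\dd s,\qquad m=-\int y\eta\dd y,\qquad n=\int yu\dd y.
\]
Then $\rho=\rho_0+\partial_y\eta$ and $\int u=0$. Consequently
\begin{equation}\label{virial}
\dot m=Zn,\qquad\dot n=-Q(\eta,u)+\int u\psi_0=\frac1{2Z}\frac{\dd}{\dd t}Q(\eta)+\int u\psi_0.
\end{equation}

Let $\mathsf K_\nu$ be the modified Bessel function of the second kind. Basset's integral and the identity $(x^\nu\mathsf K_\nu)'=-x^\nu\mathsf K_{\nu-1}$ (see \cite{DLMF}) give, for some $c>0$,
\[
\hat a(\xi)=c|\xi|^{r-1/2}\mathsf K_{r-1/2}(|\xi|),\qquad\hat h(\xi)=-\xi\,\partial_\xi\hat a(\xi)=c|\xi|^{r+1/2}\mathsf K_{3/2-r}(|\xi|).
\]
By the standard asymptotics of $\mathsf K_\nu$, both functions are positive and integrable, and
\begin{equation}\label{symbols}
\begin{gathered}
\hat h\asymp|\xi|^{2r-1}\quad\text{for }|\xi|\le1,\\
\hat a\asymp|\xi|^{r-1}e^{-|\xi|},\qquad\hat h\asymp|\xi|^re^{-|\xi|}\quad\text{for }|\xi|\ge1.
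\end{gathered}
\end{equation}
In particular $Q(f)=(2\pi)^{-1}\int\hat h|\hat f|^2\dd\xi\ge0$.

\subsection{Weak analytic norms}

For integrable $f$ supported in $I$, and $0\le\beta\le1/2$, define
\begin{gather*}
|f|_\beta=\sup_{\zeta\in\mathbb C}|\hat f(\zeta)|e^{-\ell|\Im\zeta|-\beta|\zeta|},\qquad\|f\|_*^2=\int_\RR|\hat f|^2e^{-|\xi|}\dd\xi,\\
A_\beta(f)=\frac1{2\pi}\int_\RR\hat a\,|\hat f|\,e^{\beta|\xi|}\dd\xi.
\end{gather*}
The norm $|f|_\beta$ is nonincreasing in $\beta$ and is at most $\|f\|_{L^1}$. By \eqref{symbols},
\begin{equation}\label{crude}
\|f\|_*+Q(f)^{1/2}+A_{1/2}(f)\lesssim|f|_{1/4}.
\end{equation}
The Fourier transform of $f(a*g)$ is $(2\pi)^{-1}\int\hat a(\xi)\hat g(\xi)\hat f(\zeta-\xi)\dd\xi$. Therefore
\begin{equation}\label{product}
|f(a*g)|_\beta\le|f|_\beta A_\beta(g),\qquad\|f(a*g)\|_*\le\|f\|_*A_{1/2}(g).
\end{equation}
Call $\psi$ \emph{admissible} if it is holomorphic in the strip $|\Im z|<3/4$ and satisfies $|\psi(z)|\lesssim1+|z|$ there. The functions $z$ and $\psi_0$ are admissible. So is $e^{-i\xi z}$, uniformly for $|\xi|\le1$.

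Given $K\ge3$, we write $X\lessapprox Y$ for $X\le C(\log K)^CY$, with $C$ independent of $K$.

\begin{lemma}\label{lem:local}
For admissible $\psi$ we have $|\int f\psi|\lesssim|f|_{1/4}$. If $|f|_{1/4}\le e^{K/8}$, then also
\[
\Big|\int f\psi\Big|\lessapprox1+\|f\|_*.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C=\{z\in\mathbb C:\operatorname{dist}(z,I)=1/2\}$. Take $z\in\mathcal C$, with outer unit normal $\mathbf n\in\mathbb C$. Then $\Re(\bar{\mathbf n}z)=\ell|\Re\mathbf n|+1/2$. Writing $(z-y)^{-1}=\bar{\mathbf n}\int_0^\infty e^{-s\bar{\mathbf n}(z-y)}\dd s$ for $y\in I$, we obtain
\[
\Big|\int\frac{f(y)}{z-y}\dd y\Big|=\Big|\int_0^\infty e^{-s\bar{\mathbf n}z}\hat f(is\bar{\mathbf n})\dd s\Big|\le4|f|_{1/4}.
\]
By Cauchy's formula, every $\phi$ holomorphic in the strip satisfies
\begin{equation}\label{cauchy}
\Big|\int f\phi\Big|\lesssim|f|_{1/4}\max_{\mathcal C}|\phi|.
\end{equation}
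This proves the first claim.

Since $3/4<\pi/4$, we have $|\tanh z|<1$ in the strip, and so $\max_{\mathcal C}|\tanh|<1$. By \eqref{cauchy} there is an integer $k\asymp K$ with $|\int f\psi\tanh^{2k}|\lesssim1$. The remainder $\phi=\psi(1-\tanh^{2k})$ satisfies
\[
|\phi(z)|\lesssim(1+|z|)\min\{1,ke^{-2|\Re z|}\}.
\]
Its $L^2$ norms on the lines $\Im z=\pm1/2$ are thus $O((\log K)^{3/2})$. Shifting the contour and using Plancherel's theorem gives $\int|\hat\phi|^2e^{|\xi|}\dd\xi\lesssim(\log K)^3$. By Cauchy--Schwarz, $|\int f\phi|\lessapprox\|f\|_*$.
\end{proof}

\begin{lemma}\label{lem:norms}
Let $f\in H^1(\RR)$ be supported in $I$, with $|f|_{1/4}\le e^{K/8}$. Put $F=1+\|f\|_*$ and $E=1+Q(f)^{1/2}$. Then
\begin{gather}
F\lessapprox E\lessapprox K^{1/2}F,\qquad\|f'\|_*\lesssim KF,\qquad A_{1/4}(f)+A_{1/4}(f')\lessapprox F,\label{norms1}\\
\|f'\|_*\lesssim K^{1-r/2}E,\qquad A_{1/2}(f')\lessapprox K^{(1+r)/2}E,\qquad A_{1/2}(f)\lessapprox K^{(r-1/2)_+}F.\label{norms2}
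\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{lem:local} gives $\sup_{|\xi|\le1}|\hat f|\le\Lambda F$ for some $1\le\Lambda\lessapprox1$. Let $\varepsilon=(8\Lambda^2)^{-1}$. By \eqref{symbols}, $\hat h\gtrsim\varepsilon e^{-|\xi|}$ for $|\xi|\ge\varepsilon$. Hence
\[
\|f\|_*^2\le F^2/4+CQ(f)/\varepsilon,
\]
which proves $F\lessapprox E$.

For the other bounds, split each integral at $|\xi|=1$ and $|\xi|=K$. On $|\xi|\ge K$ we have $|\hat f|e^{-|\xi|/2}\le e^{-|\xi|/8}$, so this region always contributes $O(1)$. On $|\xi|\le1$, use $|\hat f|\le\Lambda F$ and $\hat a,\hat h\in L^1$ for $A_\beta$ and $Q$, and use $\xi^2\lesssim\min\{1,\hat h\}$ for $\|f'\|_*$.

On $1\le|\xi|\le K$, the bounds for $Q(f)$ and $\|f'\|_*$ follow by comparing weights using \eqref{symbols}. Those for $A_{1/4}$ follow from Cauchy--Schwarz. Finally, Cauchy--Schwarz bounds the contributions to $A_{1/2}(f')$ and $A_{1/2}(f)$ by constant multiples of
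\[
\Big(\int_1^K\xi^r\dd\xi\Big)^{1/2}Q(f)^{1/2}\qquad\text{and}\qquad\Big(\int_1^K\xi^{2r-2}\dd\xi\Big)^{1/2}\|f\|_*,
\]
respectively.
\end{proof}

The next lemma compensates for the derivative in \eqref{pathwise} by increasing $\beta$.

\begin{lemma}\label{lem:growth}
Let $(\rho,u)$ be a solution of \eqref{pathwise} on $[t_1,t_2]$, supported in $I$, with $0<Z\le2$. Let $\nu\ge2|\vb|$ be continuous and nondecreasing. Suppose that $\beta(t)=\beta(t_1)+\int_{t_1}^t\nu$ takes values in $[0,1/4]$, and set
\[
H(t)=|\rho(t_1)|_{\beta(t_1)}+\sup_{t_1\le s\le t}\frac{|u(s)|_{\beta(s)}}{\nu(s)}.
\]
Then $|\rho(t)|_{\beta(t)}\le2H(t)$ and
\[
H(t)\le H(t_1)+\int_{t_1}^t\Big(A_{1/4}(\rho)+\frac{2A_{1/4}(u)}{\nu}\Big)H\dd s.
\]
\end{lemma}

\begin{proof}
The first claim follows from $\partial_t\hat\rho=-iZ\zeta\hat u$ and
\[
\int_{t_1}^t|\zeta|\nu(s)e^{\beta(s)|\zeta|}\dd s\le e^{\beta(t)|\zeta|}.
\]
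Since $\nu\ge2|\vb|$, we have $|e^{2i\vb\zeta(t-s)}|e^{\beta(s)|\zeta|}\le e^{\beta(t)|\zeta|}$ for $s\le t$. Duhamel's formula for $\hat u$ and \eqref{product} therefore give
\[
|u(t)|_{\beta(t)}\le|u(t_1)|_{\beta(t_1)}+\int_{t_1}^t\big(|\rho|_{\beta(s)}A_{1/4}(u)+|u|_{\beta(s)}A_{1/4}(\rho)\big)\dd s.
\]
Divide by $\nu(t)$, use $\nu(t)\ge\nu(s)$, and take the supremum in time.
\end{proof}

\subsection{The bootstrap}

\begin{proof}[Proof of Proposition \ref{prop:path}]
Suppose that such a solution exists.

\emph{Step 1: the initial layer.} Apply Lemma \ref{lem:growth} on $[0,t_0]$, with $\beta(0)=0$ and $\nu=R/8$. Then $H(0)\lesssim1$, and \eqref{crude} gives $H(t)\le H(0)+C\int_0^tH^2$. Since $t_0=1/R$, for large $R$ we obtain
\begin{equation}\label{layer}
|\rho|_{1/8}\lesssim1,\qquad|u|_{1/8}\lesssim R,\qquad|\eta|_{1/8}\lesssim1\qquad\text{on }[0,t_0].
\end{equation}
By \eqref{virial}, \eqref{crude} and Lemma \ref{lem:local}, $|\dot n|\lesssim R$ on this interval. Hence
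\begin{equation}\label{start}
n(t_0)=Rn_0+O(1),\qquad|m(t_0)|+Q(\eta(t_0))+\|\eta(t_0)\|_*\lesssim1.
\end{equation}

\emph{Step 2: the bootstrap hypotheses.} Since $0<r<1$,
\begin{equation}\label{alpha}
\alpha:=\max\{1-r/2,\ (1+r)/2\}<1.
\end{equation}
For $t\ge t_0$ define
\[
q=R+Q(\eta),\qquad\Gamma(t)=\sqrt R+\int_{t_0}^tq\dd s,\qquad G=\log\Gamma,\qquad K=G^{7/(1-\alpha)}.
\]
The functions $\Gamma,G,K$ are increasing, and $K=G^7K^\alpha$. Since $G\ge\frac12\log R$, every factor hidden in $\lessapprox$ is at most $G^{1/4}$ for large $R$. Likewise, any fixed power of $K$ is negligible compared with any fixed positive power of $\Gamma$. Both statements are uniform in time.

Consider the inequalities
\begin{equation}\label{boot}
|u|_{1/4}\le e^{K/8},\qquad\Gamma^2\le Gq.
\end{equation}
Both are strict at $t_0$, by \eqref{layer} and $\Gamma(t_0)^2=R$. Let $[t_0,t_*]$ be the maximal subinterval of $[t_0,T_R]$ on which they hold. From now on all times lie in $[t_0,t_*]$.

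We have $|\eta(t)|_{1/4}\le2T_R\sup_{0\le s\le t}|u(s)|_{1/4}\le e^{K(t)/8}$. So Lemmas \ref{lem:local} and \ref{lem:norms} apply to both $u$ and $\eta$. Also $\dd t=\dd\Gamma/q\le G\,\Gamma^{-2}\dd\Gamma$, which gives
\begin{equation}\label{remaining}
t_*-t\le\int_{\Gamma(t)}^\infty\frac{\log x}{x^2}\dd x\le\frac{2G(t)}{\Gamma(t)}.
\end{equation}
In particular $t_*\le R^{-1}+R^{-1/2}\log R<T_R$. We shall show that both inequalities in \eqref{boot} are strict at $t_*$. By continuity, this contradicts the maximality of $t_*$.

\emph{Step 3: the rate of change of $u$.} Put $W=1+\|u\|_*$. By \eqref{product},
\[
\|\partial_tu\|_*\lesssim\|\partial_yu\|_*+\big(1+\|\partial_y\eta\|_*\big)A_{1/2}(u)+\|u\|_*\big(1+A_{1/2}(\partial_y\eta)\big).
\]
The first term is $\lesssim KW$, and $K\le\Gamma G^{-1/2}\le q^{1/2}$. For the other terms use \eqref{norms2}, noting that $1-r/2+(r-1/2)_+=\alpha$. For large $R$ we get
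\begin{equation}\label{omega}
\|\partial_tu\|_*\le\omega W,\qquad\omega:=GK^\alpha q^{1/2}.
\end{equation}

\emph{Step 4: the time integral of $W$.} We claim that
\begin{equation}\label{V}
V(t):=\int_{t_0}^tW\dd s\le G(t)^2K(t)^\alpha\,\Gamma(t).
\end{equation}
The argument is of Landau--Kolmogorov type: we bound $\partial_t\eta=-Zu$ using bounds on $\eta$ and $\partial_tu$.

Starting from the right endpoint, split $[t_0,t]$ into intervals $J$ with $\int_J\omega=1/10$, and at most one leftover interval, which starts at $t_0$ and has a smaller integral. Let $s_J$ be the left endpoint of $J$, and put $W_J=W(s_J)$. By \eqref{omega}, for $s\in J$,
\[
W(s)\le e^{1/10}W_J,\qquad\|u(s)-u(s_J)\|_*\le W_J/8.
\]
On the leftover interval $W\lesssim W(t_0)\lesssim R\le q$, so its contribution to $V(t)$ is $\lesssim\Gamma(t)$.

On any other interval, $Z\ge1/2$ implies
\[
\|\eta(s)-\eta(s')\|_*\ge\tfrac12|s-s'|\big(\tfrac78W_J-1\big),\qquad s,s'\in J.
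\]
Average over $s$ and $s'$, and use $\|\eta\|_*\lessapprox q^{1/2}$ from \eqref{norms1}. This gives
\[
\int_JW\lesssim|J|W_J\lessapprox|J|+\frac1{|J|}\int_Jq^{1/2}.
\]
By Cauchy--Schwarz and $\int_J\omega=1/10$,
\[
\frac1{|J|}\int_Jq^{1/2}\le\frac{\int_Jq}{\int_Jq^{1/2}}\le10\,G(t)K(t)^\alpha\int_Jq.
\]
Summing over $J$ gives $V\lessapprox GK^\alpha\Gamma$, and \eqref{V} follows.

\emph{Step 5: improving the first hypothesis.} Apply Lemma \ref{lem:growth} on $[t_0,t_*]$, with $\beta(t_0)=1/8$ and $\nu=\Gamma/G^3$. For large $R$ this function is increasing and exceeds $2|\vb|$, and
\[
\int_{t_0}^{t_*}\nu\dd s\le\int_{\sqrt R}^\infty\frac{\dd x}{x(\log x)^2}\le\frac18.
\]
By \eqref{norms1} and \eqref{boot},
\[
\int_{t_0}^tA_{1/4}(\rho)\dd s\lessapprox\int_{t_0}^tq^{1/2}\dd s\le\int_{t_0}^tG^{1/2}\,\frac{\dot\Gamma}{\Gamma}\dd s\le G(t)^{3/2}.
\]
By \eqref{norms1}, an integration by parts and \eqref{V},
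\[
\int_{t_0}^t\frac{A_{1/4}(u)}{\nu}\dd s\lessapprox G(t)^3\Big(\frac{V(t)}{\Gamma(t)}+\int_{t_0}^t\frac{V\dot\Gamma}{\Gamma^2}\dd s\Big)\lesssim G(t)^6K(t)^\alpha.
\]
Moreover $\log(\nu(t)H(t_0))\lesssim G(t)$, by \eqref{layer}. Gr\"onwall's inequality now gives
\[
\log|u|_{1/4}\le\log(\nu H)\lessapprox G^6K^\alpha=K/G.
\]
Hence $|u|_{1/4}\le e^{K/16}$ for large $R$.

\emph{Step 6: improving the second hypothesis.} Write $Q_t=Q(\eta(t))$. Integrating \eqref{virial} gives
\begin{equation}\label{integrated}
n(t)=n(t_0)+\frac{Q_t-Q_{t_0}}{2Z(t)}+\frac12\int_{t_0}^t\Big(\frac1{Z(s)}-\frac1{Z(t)}\Big)\dot Q_s\dd s+\int_{t_0}^t\!\int u\psi_0\dd y\dd s.
\end{equation}
By \eqref{V} we have $V\le K\Gamma$, and so $\|\eta\|_*\lesssim1+V\lesssim K\Gamma$. Then \eqref{norms1} yields
\[
|\dot Q_s|\le4Q(\eta)^{1/2}Q(u)^{1/2}\le K^3\,\Gamma W.
\]
By \eqref{Zhyp} and \eqref{remaining}, $|Z(s)^{-1}-Z(t)^{-1}|\lesssim(G(s)/\Gamma(s))^{1/3}$ for $s\le t$. The modulus of the first integral in \eqref{integrated} is therefore at most a constant times
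\[
\int_{t_0}^tK^4\,\Gamma^{2/3}W\dd s\le K(t)^5\,\Gamma(t)^{5/3}.
\]
By Lemma \ref{lem:local}, the modulus of the last integral is $\lessapprox V(t)$, so it obeys the same bound. Since $q\ge\Gamma^2/G$, both errors are $o(q)$ as $R\to\infty$, uniformly in $t$. Using \eqref{start} and $n_0>0$, we find $c>0$ with
\[
n\ge Rn_0+\tfrac14Q(\eta)-o(q)\ge cq.
\]
Integrating $\dot m=Zn$ gives $m\ge\frac c2(\Gamma-\sqrt R)-C$. On the other hand, Lemma \ref{lem:local} and \eqref{norms1} give $|m|\lessapprox q^{1/2}$, and $\sqrt R\le q^{1/2}$. Thus $\Gamma\lessapprox q^{1/2}$, and so $\Gamma^2\le Gq/2$ for large $R$.

Both inequalities in \eqref{boot} are therefore strict at $t_*$, which is the required contradiction.
\end{proof}

\section{The case of an arbitrary exponent}\label{app:allr}

Here we use the corner of the periodic kernel \eqref{kernel} at $L/2$. It makes the virial form coercive with no loss.

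\begin{proof}[Proof of Proposition \ref{prop:allr}]
Let $\ell<L/8$ be a small number, fixed below, and put $I=[-\ell,\ell]$. Take smooth $L/2$-periodic data supported within distance $\ell/2$ of $\{0,L/2\}$. We may decrease $T$ so that $2|\vb|T\le\ell/2$. By uniqueness and Lemma \ref{lem:speed}, for $t<T\wedge T^*$ the solution is $L/2$-periodic and supported in $I\cup(I+L/2)$.

We work with its restriction to $I$. This satisfies $\int_Iw=0$ and solves \eqref{moving} with the kernel
\[
\tilde a(z)=a(z)+a(L/2-|z|).
\]
Define $b,h,Q,\psi_0$ as in \eqref{defQ}, with $\tilde a$ in place of $a$. Let $k=-a'((L/2)^-)>0$. Then $h''=4k\delta_0+h_1$ on $(-L/4,L/4)$, with $h_1$ bounded. Fix $\ell$ so that $2\ell\|h_1\|_{L^\infty}\le k$.

Set $\eta=-\int_0^tw\dd s$ and $P(y)=\int_{-\ell}^y\eta$. The function $P$ vanishes outside $I$, and two integrations by parts give
\[
Q(\eta)=-4k\|P\|^2-\iint h_1(y-y')P(y)P(y')\dd y\dd y'\le-3k\|P\|^2.
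\]
Let $n=\int_Iyw$ and $m=-\int_Iy\eta=\int_IP$. Then $\dot m=n$ and $m^2\le2\ell\|P\|^2$. By \eqref{moving}, \eqref{virial0} and Young's inequality,
\begin{align*}
n(t)&=n(0)+\tfrac12Q(\eta)+\int_IP\psi_0'+\sigma\int_0^tn\dd B\\
&\le n(0)+C-\frac{k}{2\ell}m^2+\sigma\int_0^tn\dd B,
\end{align*}
where $C$ depends on neither $w_0$ nor $\sigma$. Given $E>0$, choose $w_0$ with $n(0)+C\le-E$.

Suppose that $T^*>T$ almost surely and $\int_0^T\EE\|w\|^2\dd t<\infty$. Then the stochastic integral has mean zero, and $f=\EE m$ is absolutely continuous on $[0,T]$. By Jensen's inequality,
\[
\dot f\le-E-\frac{k}{2\ell}f^2\quad\text{a.e.},\qquad f(0)=0.
\]
This forces $T\le\frac\pi2\sqrt{2\ell/(kE)}$, which is false for large $E$.
\end{proof}

\end{document}
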